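\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\rdd}{\mathbb{R}^{2d}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Gaussian concentration optimizers: the critical radius]{On Gaussian optimizers for nonlinear time-frequency concentration problems: \\ the critical radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, for every $0<p<2$ and every dimension $d$, the balls $B_R\subset\R^{2d}$ on which the concentration problem
\[
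\sup_{f,g\in L^2(\R^d)\setminus\{0\}}\frac{\|W(f,g)\|_{L^p(B_R)}}{\|f\|_{L^2}\|g\|_{L^2}}
\]
for the cross-Wigner distribution has a Gaussian optimizer. This happens if and only if $R$ does not exceed an explicit critical radius $R_p$, and then we find all the optimizers. The proof reduces the problem to a quadratic one whose weight increases toward the boundary of the ball, and rests on a monotonicity property of the tails of Laguerre functions.

It follows that the standard Gaussian is the only optimizer of $\|Wf\|_{L^p(B_R)}/\|f\|_{L^2}^2$ for $R\le R_p$, and for $1\le p<2$ we show that this range is asymptotically sharp as $d\to\infty$. For $p\ge2$ the method gives Gaussian optimality on an explicit range of radii, which includes all radii when $p$ is an even integer.
\end{abstract}

\subjclass[2020]{42B10, 49Q10, 33C45, 81S30, 94A12}
\keywords{Nonlinear time-frequency concentration, Wigner distribution, Gaussian optimizers, Laguerre polynomials}

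\maketitle

\section{Introduction}

How much of a signal can be placed in a prescribed region of phase space is a basic form of the uncertainty principle, and the Wigner distribution is a classical way of measuring it. For $f,g\in L^2(\rd)$ the cross-Wigner distribution is
\[
W(f,g)(z)=\int_{\rd}e^{-2\pi i\xi\cdot y}f\Big(x+\frac y2\Big)\overline{g\Big(x-\frac y2\Big)}\dd y,\qquad z=(x,\xi)\in\rdd,
\]
and $Wf=W(f,f)$. Given $\Omega\subset\rdd$ of finite positive measure and $0<p<\infty$, we consider
\begin{equation}\label{eq-problems}
L_p^\times(\Omega)=\sup_{f,g\ne0}\frac{\|W(f,g)\|_{L^p(\Omega)}}{\|f\|_{L^2}\|g\|_{L^2}},\qquad
L_p(\Omega)=\sup_{f\ne0}\frac{\|Wf\|_{L^p(\Omega)}}{\|f\|_{L^2}^2}.
\end{equation}
Up to a dilation by a factor $2$, the first quantity is also the optimal concentration of the short-time Fourier transform when both the signal and the window are free.

Stra, Svela and Trapasso \cite{SST} proved that $L_p(\Omega)$ is attained for $p\ge1$, following the analogous result for the ambiguity function in \cite{NRT}; see \cite{SST2,ST} for other distributions. These theorems come from compactness arguments and do not say what the optimizers are. The first case to understand is the ball $B_R=\{|z|<R\}$, where the obvious candidate is
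\[
\varphi(t)=2^{d/4}e^{-\pi|t|^2},\qquad W\varphi(z)=2^de^{-2\pi|z|^2}.
\]
It maximizes the signed integral $\int_{B_R}Wf$ for every $R$, as shown by Flandrin \cite{Flandrin} for $d=1$ and by Lieb and Ostrover \cite{LO} in general. Nicola \cite{Nicola} recently deduced from this that it maximizes the $L^2$ norm of the ambiguity function on every centered ball, and observed that the corresponding statement fails for $p=1$.

The range $p<2$ is indeed of a different nature. By Lieb's inequalities \cite{Lieb}, for $1\le p<2$ Gaussians \emph{minimize} the $L^p$ norm of the Wigner distribution over the whole phase space, so they cannot be optimal on large balls. We show that they are optimal on smaller ones, and for $L_p^\times$ we find the exact radius at which this stops.

For $p>0$ set $k=\lceil p/2\rceil$, so that $k=1$ when $p\le2$. If $p$ is not an even integer, let $R_p=R_p(d)$ be the unique positive solution $R$ of
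\begin{equation}\label{eq-Rp}
\int_{B_R}\big(4\pi k|z|^2-d\big)\,e^{-2\pi p|z|^2}\dd z=0 .
\end{equation}
If $p$ is an even integer, set $R_p=\infty$. We will see that $4\pi kR_p^2>d+1$. We write $\pi(z)f(t)=e^{2\pi i\xi\cdot t}f(t-x)$, and by a \emph{generalized Gaussian} we mean a function in $L^2(\rd)$ which is the exponential of a complex quadratic polynomial.

\begin{theorem}\label{thm-main}
Let $d\ge1$, $0<p<\infty$ and $0<R<\infty$.
\begin{enumerate}
\item[(a)] If $R\le R_p$, then for all $f,g\in L^2(\rd)\setminus\{0\}$
\begin{equation}\label{eq-main}
\|W(f,g)\|_{L^p(B_R)}\le\|W\varphi\|_{L^p(B_R)}\|f\|_{L^2}\|g\|_{L^2}.
\end{equation}
Equality holds if and only if $f=c\,\pi(z_0)\varphi$ and $g=c'\pi(-z_0)\varphi$ for some $z_0\in\rdd$ and $c,c'\in\C\setminus\{0\}$.
\item[(b)] If $p<2$ and $R>R_p$, then no pair of generalized Gaussians attains $L_p^\times(B_R)$. In particular, \eqref{eq-main} fails.
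\end{enumerate}
\end{theorem}

In the phase plane, $\sigma=2\pi pR_p^2$ is determined by $\sigma/(e^\sigma-1)=1-p/(2k)$. For $p=1$ the critical disk has area $0.628\ldots$, while for $p=3$ the disk of radius $R_3$ contains about $90\%$ of $\int|W\varphi|^3$. By covariance, the theorem extends to the images of balls under affine symplectic maps.

Part (a) also solves the problem of \cite{SST} on $B_R$ for $R\le R_p$. In high dimension this range cannot be substantially enlarged.

\begin{theorem}\label{thm-diag}
If $R\le R_p$, the optimizers of $L_p(B_R)$ are exactly the nonzero multiples of $\varphi$. For $1\le p<2$ this applies whenever $4\pi R^2\le d+1$, whereas no generalized Gaussian is an optimizer if $4\pi R^2\ge d+2\sqrt d$ and $d$ is large enough in terms of $p$.
\end{theorem}

Let us describe the proof for $p<2$. We divide $W(f,g)$ by $W\varphi$ and apply Jensen's inequality with respect to the measure $|W\varphi|^p\dd z$ on $B_R$. This leads to the integral of $|W(f,g)|^2$ against the weight $|W\varphi|^{p-2}\chi_{B_R}$. As in \cite{Nicola}, we then use that $|W(f,g)|^2$ is a rescaled Wigner distribution of a mixed state, which turns the question into an eigenvalue problem diagonalized by the Hermite functions. At this point the theorem of Lieb and Ostrover no longer applies. It covers radially decreasing weights, and ours increases exponentially up to the boundary. The first excited level does overtake the ground state, exactly at $R=R_p$, and the main work is to prove that no other level does so earlier. Finally, Jensen's inequality loses nothing to first order along a family of Gaussian pairs squeezed in opposite directions. This is why $R_p$ is also the threshold of the nonlinear problem.

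Two limitations should be stated. When $p>2$ is not an even integer, we do not expect $R_p$ to be a true threshold, and we do not decide whether \eqref{eq-main} holds for all radii. For $L_p(B_R)$ we locate the transition only within the window given by Theorem~\ref{thm-diag}.

Section~\ref{sec-prel} contains the preliminaries, and Section~\ref{sec-modes} the eigenvalue inequality. Theorems~\ref{thm-main} and~\ref{thm-diag} are proved in Sections~\ref{sec-proof} and~\ref{sec-diag}. In Section~\ref{sec-gen} we find the sharp asymptotics of $L_p^\times$ on large sets and list some open problems.

\section{Preliminaries}\label{sec-prel}

\subsection{Notation}
We write $(a)_n=a(a+1)\cdots(a+n-1)$. The Hermite functions on $\rd$ are denoted by $h_\alpha$, with $h_0=\varphi$, and $P_n$ is the orthogonal projection onto the span of those with $|\alpha|=n$. For $z\in\rdd$ we put
\[
s=s(z)=4\pi|z|^2,\qquad s_j=4\pi(x_j^2+\xi_j^2).
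\]
For $\rho,S>0$, let $\mu_{\rho,S}$ be the probability measure on $\rdd$ with density proportional to $e^{-\rho s}\chi_{\{s<S\}}$. Finally, we set
\[
Y(f,g)=\frac{W(f,g)}{W\varphi},\qquad Yf=Y(f,f).
\]

\subsection{Some facts on the Wigner distribution}
The following facts can be found in \cite{Folland,Grochenig}. We have $W(g,f)=\overline{W(f,g)}$, Moyal's identity $\langle Wf,Wg\rangle=|\langle f,g\rangle|^2$, and $\|W(f,g)\|_{L^2}=\|f\|_{L^2}\|g\|_{L^2}$. Moreover,
\begin{equation}\label{eq-refl}
W(f,g)(z)=2^d\langle\Pi(z)f,g\rangle,\qquad \Pi(z)f(t)=e^{4\pi i\xi\cdot(t-x)}f(2x-t),
\end{equation}
where $\Pi(z)$ is unitary and $\Pi(0)h_\alpha=(-1)^{|\alpha|}h_\alpha$.

If $U$ is the product of a time-frequency shift and a metaplectic operator, then $W(Uf,Ug)$ is the composition of $W(f,g)$ with an affine symplectic map. Every generalized Gaussian is a multiple of some $U\varphi$. The function $Y(\pi(z_0)\varphi,\pi(-z_0)\varphi)$ is a plane wave of modulus one. If $F$ is the Bargmann transform of $f$, normalized to be unitary onto the Fock space of the measure $\pi^{-d}e^{-|\zeta|^2}\dd\zeta$, then
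\begin{equation}\label{eq-barg}
Y(f,\varphi)(z)=F(\zeta),\qquad \zeta=2\sqrt\pi\,(x-i\xi),\qquad|\zeta|^2=s .
\end{equation}

Let $L_n$ be the Laguerre polynomials and $\ell_n(t)=(-1)^nL_n(2t)$. Then $Yh_{(n,0,\dots,0)}(\sqrt2\,z)=\ell_n(s_1)$. The bounded form $\int Y(f,g)(\sqrt2\,z)\dd\mu_{\rho,S}(z)$ is invariant under the metaplectic action of $U(d)$, for which the ranges of the $P_n$ are irreducible and pairwise inequivalent. By Schur's lemma,
\begin{equation}\label{eq-diagonal}
\int Yf(\sqrt2\,z)\dd\mu_{\rho,S}(z)=\sum_{n\ge0}e_n\|P_nf\|_{L^2}^2,\qquad e_n=e_n(\rho,S)=\int\ell_n(s_1)\dd\mu_{\rho,S}.
\end{equation}
In this notation the theorem of Lieb and Ostrover \cite{LO}, with its uniqueness statement, reads
\begin{equation}\label{eq-LO}
e_n(1,S)<1=e_0(1,S)\qquad(n\ge1,\ S>0).
\end{equation}

\subsection{Products of Wigner distributions}
Part (ii) of the next lemma is the beam-splitter identity of quantum optics; see \cite{VHC,Nicola}. Part (i) comes from the same change of variables.

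\begin{lemma}\label{lem-prod}
Let $f,g,f_j,g_j$ be unit vectors in $L^2(\rd)$.
\begin{enumerate}
\item[(i)] If $r\ge2$ and $\lambda_1^2+\dots+\lambda_r^2=1$, there are unit vectors $F_\alpha,G_\alpha$ and numbers $c_\alpha\ge0$ with $\sum c_\alpha\le1$ such that
\[
\prod_{j=1}^rY(f_j,g_j)(\lambda_jz)=\sum_\alpha c_\alpha Y(F_\alpha,G_\alpha)(z).
\]
\item[(ii)] There are $v_\alpha\in L^2(\rd)$ with $\sum\|v_\alpha\|_{L^2}^2=1$ such that $|Y(f,g)(z)|^2=\sum_\alpha Yv_\alpha(\sqrt2\,z)$.
\item[(iii)] If $|Y(f,g)|=1$ on $\rdd$, then $f=c\,\pi(z_0)\varphi$ and $g=c'\pi(-z_0)\varphi$ for some $z_0,c,c'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose an orthogonal $r\times r$ matrix $O$ with first row $(\lambda_1,\dots,\lambda_r)$, and let it act on $(\rd)^r$. Set $F=(f_1\otimes\dots\otimes f_r)\circ O^T$ and $G=(g_1\otimes\dots\otimes g_r)\circ O^T$. Then
\[
\prod_jW(f_j,g_j)(\lambda_jz)=W(F,G)(z,0,\dots,0).
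\]
Expand $F=\sum v_\alpha\otimes h_\alpha$ and $G=\sum v'_\alpha\otimes h_\alpha$ in the Hermite basis of the last $(r-1)d$ variables. By \eqref{eq-refl}, the right-hand side equals $2^{(r-1)d}\sum(-1)^{|\alpha|}W(v_\alpha,v_\alpha')(z)$. Since $\prod_jW\varphi(\lambda_jz)=2^{(r-1)d}W\varphi(z)$, we obtain
\begin{equation}\label{eq-prod}
\prod_jY(f_j,g_j)(\lambda_jz)=\sum_\alpha(-1)^{|\alpha|}Y(v_\alpha,v_\alpha')(z),
\end{equation}
with locally uniform convergence. We take $c_\alpha=\|v_\alpha\|_{L^2}\|v'_\alpha\|_{L^2}$ and use the Cauchy--Schwarz inequality.

(ii) Apply \eqref{eq-prod} to the pairs $(f,g)$ and $(g,f)$ with $\lambda_1=\lambda_2=1/\sqrt2$ and
\[
F(u,y)=f\Big(\frac{u+y}{\sqrt2}\Big)g\Big(\frac{u-y}{\sqrt2}\Big),\qquad G(u,y)=F(u,-y).
\]
Here $v'_\alpha=(-1)^{|\alpha|}v_\alpha$, and the claim follows.

(iii) By (ii) we have $\sum Wv_\alpha=W\varphi$. Pairing with $W\varphi$ gives $\sum|\langle v_\alpha,\varphi\rangle|^2=1$, so each $v_\alpha$ is a multiple of $\varphi$. Hence $(\partial_{u_j}+2\pi u_j)F=0$ for all $j$. With $a_j=\partial_j+2\pi t_j$ this says that $a_jf\otimes g+f\otimes a_jg=0$ in the sense of distributions. Therefore $a_jf=b_jf$ and $a_jg=-b_jg$ for some $b\in\C^d$, and $f,g$ are multiples of $e^{-\pi|t|^2\pm b\cdot t}$.
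\end{proof}

\section{Controlling the Hermite modes}\label{sec-modes}

\subsection{An eigenvalue inequality}
The following result is the core of the paper.

\begin{theorem}\label{thm-modes}
Let $0<\rho<1$ and $S>0$ satisfy $\int s\dd\mu_{\rho,S}=d$. Then $S>d+1$ and
\[
e_0=e_1=1,\qquad e_n<1\quad\text{for all }n\ge2.
\]
\end{theorem}

The idea is to express $1-e_n$ as the integral of the polynomial
\begin{equation}\label{eq-rn}
r_n(t)=\frac1{2t}\Big(e^t\int_t^\infty e^{-y}\ell_n(y)\dd y-1\Big)
\end{equation}
against a signed measure which does not depend on $n$. For decreasing weights this measure is positive, and the classical inequality $r_n\ge0$ is enough. In our case it has total mass zero and changes sign once, so we need monotonicity of $r_n$ instead. The first few polynomials are
\begin{equation}\label{eq-small}
r_1=1,\qquad r_2=t,\qquad r_3=1-t+\tfrac23t^2,\qquad r_4=2t-\tfrac43t^2+\tfrac13t^3,
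\end{equation}
and $r_3$ shows that monotonicity fails near the origin. We prove that it holds in the required sense from $t=2$ on, and that the sign change never occurs before $t=2$.

\subsection{Tails of Laguerre functions}

\begin{lemma}\label{lem-mono}
For every $n\ge2$, the function $r_n$ is strictly increasing on $[2,\infty)$, and $r_n(t)<r_n(2)$ for $0<t<2$.
\end{lemma}

\begin{proof}
In \eqref{eq-small}, $r_2$ and $r_4$ have positive derivative, while $r_3$ is convex with $r_3(0)<r_3(2)$. We may thus assume $N:=2n+1\ge11$. Set
\[
w=e^{-t}\ell_n,\qquad v=tw',\qquad T(t)=\int_t^\infty w,\qquad U(t)=\int_t^\infty T .
\]
We recall that $T(0)=1$, $\int_0^\infty w^2=\frac12$, $|w|\le1$ on $[0,\infty)$, and that $\ell_n$ has $n$ simple positive zeros and positive leading coefficient \cite{Szego}. Laguerre's equation becomes $v'+(N-t)w=0$. Integrating it over $(t,\infty)$ gives
\begin{equation}\label{eq-v}
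v=(N-t)T-U,
\end{equation}
and in particular $U(0)=N$. In the spirit of Sonine's method we use the energy
\[
H=v^2+t(N-t)w^2,\qquad H'=(N-2t)w^2 .
\]
By \eqref{eq-rn}, $r_n'=e^tQ/(2t^2)$, where
\[
Q=(t-1)T-tw+e^{-t}.
\]
The first three steps show that $Q>0$ on $[\frac54,\infty)$. Let $\tau$ be the largest zero of $w$.

\smallskip\noindent\textbf{Step 1.} \emph{The range $t\ge\max\{\tau,2\}$.}
Here all derivatives of $\ell_n$ are nonnegative, and $t\ell_n'\ge n\ell_n$ because all zeros lie in $(0,t]$. Since $e^tT=\sum_{j\ge0}\ell_n^{(j)}$,
\[
e^tQ=(t-1)\sum_{j\ge1}\ell_n^{(j)}-\ell_n+1\ge(t-1)\ell_n'-\ell_n+1\ge1 .
\]

\smallskip\noindent\textbf{Step 2.} \emph{The range $(N+6)/4\le t\le\tau$.}
We claim that
\begin{equation}\label{eq-cone}
U>0\quad\text{and}\quad H<\tfrac14U^2\qquad\text{on }(0,\tau].
\end{equation}
Let $M_j=\int_\tau^\infty(t-\tau)^jw\dd t>0$, so that $T(\tau)=M_0$ and $U(\tau)=M_1$. Since $v(\tau)>0$, \eqref{eq-v} shows that $\tau<N$. Multiplying Laguerre's equation by $t-\tau$ and integrating over $(\tau,\infty)$, we get
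\[
M_0+(N-\tau)M_1=M_2 .
\]
The function $\psi(y)=w(\tau+y)/y$ is log-concave on $(0,\infty)$, being a product of $e^{-y}$ and positive linear factors. For such a function the sequence $\frac1{j!}\int_0^\infty y^j\psi\dd y$ is log-concave \cite{Borell}, whence $M_0M_2\le\frac32M_1^2$. It follows that $(N-\tau)M_0<\frac32M_1$, that is $0<v(\tau)<U(\tau)/2$. This is \eqref{eq-cone} at $t=\tau$.

Suppose that $Z=\frac14U^2-H$ vanishes somewhere in $(0,\tau)$, and let $t_1$ be its largest zero there. On $(t_1,\tau]$ we have $U>0$ and $|v|<U/2$, so $T>0$ by \eqref{eq-v} and $U$ is decreasing. Thus $U(t_1)>0$. At $t=t_1$ we have $t(N-t)w^2=\frac14U^2-v^2$ and $2t-N<t$, so
\[
(N-t)Z'=-\tfrac12U(U+v)+(2t-N)(N-t)w^2\le-\big(\tfrac14U^2+\tfrac12Uv+v^2\big)<0 .
\]
This contradicts $Z>0$ on $(t_1,\tau]$ and proves \eqref{eq-cone}.

Consequently, on $(0,\tau]$ we have $T>0$ and
\[
t(N-t)w^2\le\tfrac14U^2-v^2\le\tfrac13(U+v)^2=\tfrac13(N-t)^2T^2 .
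\]
If $t\ge(N+6)/4$, then $t(N-t)\le3(t-1)^2$. Hence $t|w|\le(t-1)T$, and $Q>0$.

\smallskip\noindent\textbf{Step 3.} \emph{The range $\frac54\le t\le(N+6)/4$.}
The energy vanishes at $0$ and at $\infty$, and is maximal at $N/2$, so $H\le\frac12\int_0^\infty|N-2t|w^2\dd t$. The recurrence $(N-y)L_n(y)=(n+1)L_{n+1}(y)+nL_{n-1}(y)$ and orthogonality give $\int_0^\infty(N-2t)^2w^2\dd t=(N^2+1)/4$. By the Cauchy--Schwarz inequality,
\[
H\le\frac{\sqrt{N^2+1}}{4\sqrt2}\le K^2,\qquad K:=\sqrt{0.18\,N},\qquad\frac KN\le0.128 .
\]
In particular $|v|\le K$ on $[0,N]$. Let $J(t)=\int_0^t(T-1)$, so that $U=N-t-J$. Then \eqref{eq-v} reads $v=(N-t)(T-1)+J$, or $(J/(N-t))'=v/(N-t)^2$. For $0\le t<N$ we deduce
\begin{equation}\label{eq-T}
|J|\le\frac{Kt}N,\qquad T-1=\frac{v-J}{N-t},\qquad|T-1|\le0.128\,\frac{N+t}{N-t}.
\end{equation}
We now write
\[
Q=(t-1)\Big(1-\frac J{N-t}\Big)+e^{-t}+\Big(\frac{(t-1)v}{N-t}-tw\Big).
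\]
In the present range $t/(N-t)\le17/27$, so $|J|/(N-t)<0.09$. By the Cauchy--Schwarz inequality, the last bracket is at most
\[
\sqrt H\,\frac{\sqrt{(N-2)t+1}}{N-t}\le\sqrt{0.18\,t}\;\frac{N-3/5}{N-t}
\]
in absolute value. Here we used $(N-2)t+1\le(N-\frac65)t$ and $N(N-\frac65)\le(N-\frac35)^2$.

For $\frac54\le t\le\frac{17}4$, the last fraction is largest when $N=11$, and therefore
\[
Q\ge q(t):=0.91\,(t-1)+e^{-t}-\frac{4.42\sqrt t}{11-t}.
\]
We have $q(\frac54)>0.007$, and on this interval
\[
q'(t)=0.91-e^{-t}-\frac{2.21\,(11+t)}{\sqrt t\,(11-t)^2}\ge0.91-0.29-0.54>0 .
\]
For $\frac{17}4\le t\le(N+6)/4$, the same fraction is at most $44/27$, so $Q\ge0.91(t-1)-0.7\sqrt t>0$.

\smallskip\noindent\textbf{Step 4.} \emph{The range $0<t\le\frac54$.}
By \eqref{eq-T} and $|w|\le1$ we have $T\le1+\min\{t,0.161\}$ here. Thus
\[
r_n(t)\le\frac{e^t(1+\min\{t,0.161\})-1}{2t}.
\]
The right-hand side is increasing on $(0,0.161]$ and convex on $[0.161,\frac54]$. Its values at $0.161$ and $\frac54$ are less than $1.14$ and $1.23$, respectively. On the other hand, \eqref{eq-T} gives $T(2)\ge0.815$, so $r_n(2)\ge(0.815\,e^2-1)/4>1.25$. Together with $Q>0$ on $[\frac54,\infty)$, this completes the proof.
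\end{proof}

\subsection{Location of the sign change}
Fix $0<\rho<1$ and put $a=1-\rho$. For integers $m\ge1$ and $u>0$ define
\[
\Phi_m(u)=\int_0^uy^{m-1}e^{-\rho y}\dd y,\qquad X_m(u)=\frac{\Phi_m(u)}{\Phi_m'(u)}=\sum_{j\ge0}\rho^j\frac{u^{j+1}}{(m)_{j+1}} .
\]
The series follows by expanding the exponential in $X_m(u)=\int_0^u(1-y/u)^{m-1}e^{\rho y}\dd y$. Since $X_m$ increases strictly from $0$ to $\infty$, there is a unique $u_m$ with $X_m(u_m)=1/a$. We also set $\Phi_0=1$ and $u_0=0$.

\begin{lemma}\label{lem-gap}
We have $u_1>1$, and $u_{m+1}\ge u_m+1$ for all $m\ge1$.
\end{lemma}

\begin{proof}
The first claim follows from $X_1(1)<\sum\rho^j=1/a$. For the second, let $u=u_m$ and $\theta=u/(u+1)$. For every $y>0$, the weighted arithmetic-geometric mean inequality gives
\[
\frac{y+1}{u+1}=\theta\,\frac yu+1-\theta\ge\Big(\frac yu\Big)^\theta .
\]
Multiplying these inequalities for $y=m,\dots,m+j$, we get
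\[
\frac{(u+1)^{j+1}}{(m+1)_{j+1}}\le\Big(\frac{u^{j+1}}{(m)_{j+1}}\Big)^\theta\le1-\theta+\theta\,\frac{u^{j+1}}{(m)_{j+1}} .
\]
Summing with weights $\rho^j$ yields $X_{m+1}(u+1)\le(1-\theta)/a+\theta X_m(u)=1/a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-modes}]
The assumption is $\Phi_{d+1}(S)=d\,\Phi_d(S)$. Integration by parts gives $d\,\Phi_d=\rho\Phi_{d+1}+\Phi_{d+1}'$, so it is equivalent to $S=u_{d+1}$. Thus $S>d+1$ by Lemma~\ref{lem-gap}. Clearly $e_0=1$, and $e_1=\int(2s_1-1)\dd\mu_{\rho,S}=1$ by symmetry.

Under $\mu_{\rho,S}$, the vector $(s_1,\dots,s_d)$ has density proportional to $e^{-\rho(s_1+\dots+s_d)}$ on a simplex. Hence $s_1$ has density $e^{-t}\omega(t)$, where
\[
\omega(t)=c\,e^{at}\,\Phi_{d-1}(S-t)\quad(0<t<S),\qquad\omega(t)=0\quad(t\ge S),
\]
with $c>0$. For $d\ge2$ we have $\omega'/\omega=a-1/X_{d-1}(S-t)$ on $(0,S)$. For $d=1$ the function $\omega$ increases on $(0,S)$ and jumps down at $S$. In both cases $\omega$ is strictly increasing before, and nonincreasing after, the point
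\[
t_0=S-u_{d-1}=u_{d+1}-u_{d-1}\ge2 .
\]
The signed Stieltjes measure $\dd\sigma=-2te^{-t}\dd\omega$ on $(0,S]$ therefore has negative density on $(0,t_0)$ and is nonnegative on $[t_0,S]$.

By \eqref{eq-rn}, the function $2te^{-t}r_n$ vanishes at $0$ and has derivative $e^{-t}(1-\ell_n)$. Integrating by parts,
\[
1-e_n=\int_0^S\omega\,e^{-t}(1-\ell_n)\dd t=\int r_n\dd\sigma .
\]
The case $n=1$ shows that $\sigma$ has total mass zero. For $n\ge2$, Lemma~\ref{lem-mono} shows that $r_n(t)-r_n(t_0)$ has the sign of $t-t_0$. We conclude that
\[
1-e_n=\int\big(r_n(t)-r_n(t_0)\big)\dd\sigma(t)>0 .\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}\label{sec-proof}

Let $\nu=\mu_{p/2,\,4\pi R^2}$ be the probability measure proportional to $|W\varphi|^p\chi_{B_R}\dd z$, and set $m=m(R)=\int s\dd\nu$. Then
\begin{equation}\label{eq-ratio}
\|W(f,g)\|_{L^p(B_R)}=\|W\varphi\|_{L^p(B_R)}\,\|Y(f,g)\|_{L^p(\nu)} .
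\end{equation}
The function $m(R)$ increases strictly from $0$ to $2d/p$. Hence \eqref{eq-Rp} has a unique positive solution when $p<2k$, and $R\le R_p$ if and only if $m\le d/k$.

\subsection{The inequality}
Let $R\le R_p$ and $\|f\|_{L^2}=\|g\|_{L^2}=1$. We choose
\[
\lambda^2=\frac md\quad\text{if }p<2k,\qquad\lambda^2=\frac1k\quad\text{if }p=2k,
\]
so that $k\lambda^2\le1$. The image of $\nu$ under $z\mapsto z/\lambda$ is $\mu=\mu_{\rho,S}$, with $\rho=p\lambda^2/2$ and $S=4\pi R^2/\lambda^2$.

If $p<2k$, then $\rho<1$ and $\int s\dd\mu=d$, so Theorem~\ref{thm-modes} applies. For $R=R_p$ it gives the bound $4\pi kR_p^2>d+1$ stated in the introduction. If $p=2k$, then $\rho=1$ and \eqref{eq-LO} applies. In both cases $e_n\le1$ for all $n$. By Lemma~\ref{lem-prod}(ii) and \eqref{eq-diagonal}, any unit vectors $F,G$ satisfy
\begin{equation}\label{eq-quad}
\|Y(F,G)\|_{L^2(\mu)}^2=\sum_\beta\sum_ne_n\|P_nv_\beta\|_{L^2}^2\le1,
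\end{equation}
where the $v_\beta$ are associated with the pair $(F,G)$.

Now apply Lemma~\ref{lem-prod}(i) to $k$ copies of $(f,g)$, each with parameter $\lambda$, and one copy of $(\varphi,\varphi)$ with parameter $\sqrt{1-k\lambda^2}$. Since $Y\varphi=1$, we obtain
\begin{equation}\label{eq-power}
Y(f,g)(\lambda z)^k=\sum_\alpha c_\alpha Y_\alpha(z),\qquad Y_\alpha=Y(F_\alpha,G_\alpha).
\end{equation}
The inequalities of Jensen and Minkowski, together with \eqref{eq-quad}, give
\begin{equation}\label{eq-chain}
\|Y(f,g)\|_{L^p(\nu)}^k\le\|Y(f,g)^k\|_{L^2(\nu)}=\Big\|\sum_\alpha c_\alpha Y_\alpha\Big\|_{L^2(\mu)}\le\sum_\alpha c_\alpha\|Y_\alpha\|_{L^2(\mu)}\le1 .
\end{equation}
In view of \eqref{eq-ratio}, this proves \eqref{eq-main}.

\subsection{The optimizers}
The pairs listed in the statement give equality, since for them $|Y(f,g)|=1$ after normalization. Conversely, assume that equality holds throughout \eqref{eq-chain}, and discard the indices with $c_\alpha=0$. Then $\sum c_\alpha=1$ and each $Y_\alpha$ is a unit vector of $L^2(\mu)$. By strict convexity of this space, every $Y_\alpha$ coincides with $Y(f,g)(\lambda\,\cdot)^k$ on the ball $\{s<S\}$.

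Fix $\alpha$ and consider the equality in \eqref{eq-quad} for $(F_\alpha,G_\alpha)$. If $p=2k$, then \eqref{eq-LO} forces all the $v_\beta$ to be multiples of $\varphi$, so $|Y_\alpha|=1$ everywhere. If $p<2k$, Theorem~\ref{thm-modes} forces them to lie in the range of $P_0+P_1$, so $|Y_\alpha|^2$ is a polynomial. In this case equality in Jensen's inequality also gives $|Y(f,g)|=1$ on $B_R$. Thus $|Y_\alpha|=1$ on a ball, and hence everywhere.

By Lemma~\ref{lem-prod}(iii), each $Y_\alpha$ is a plane wave. These plane waves agree on a ball, so they are identical. Then \eqref{eq-power} shows that $|Y(f,g)|=1$ on $\rdd$, and a second application of Lemma~\ref{lem-prod}(iii) completes the proof of (a).

\subsection{Beyond the critical radius}
Let $p<2$ and $R>R_p$, so that $m>d$. We first show that $(\varphi,\varphi)$ is not optimal. For $b>0$ take the unit vectors
\[
f(t)=b^{d/4}\varphi(\sqrt b\,t),\qquad g(t)=b^{-d/4}\varphi(t/\sqrt b).
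\]
A Gaussian integration gives $|W(f,g)|^2=4^d\beta^de^{-\beta s}$, where $\beta=2/(b+b^{-1})$ takes all values in $(0,1]$. Since
\[
\frac{\mathrm d}{\mathrm d\beta}\Big|_{\beta=1}\log\int_{B_R}\big(\beta^de^{-\beta s}\big)^{p/2}\dd z=\frac p2\,(d-m)<0,
\]
these pairs violate \eqref{eq-main} when $\beta<1$ is close to $1$.

Suppose now that some pair $(f,g)$ of normalized generalized Gaussians attains $L_p^\times(B_R)$. By covariance we may assume that $g=\varphi$, at the price of replacing $B_R$ with a bounded open set $\Omega$ of the same measure. The Bargmann transform of $f$ is $F(\zeta)=\exp(\frac12\zeta\cdot M\zeta+c_1\cdot\zeta+c_0)$, with $M$ symmetric. In the variable $\zeta$ of \eqref{eq-barg}, let $\nu_F$ and $\gamma_F$ be the probability measures proportional to
\[
|F|^pe^{-p|\zeta|^2/2}\chi_\Omega\dd\zeta\qquad\text{and}\qquad|F|^2e^{-|\zeta|^2}\dd\zeta .
\]
For $\eta\in\C^d$ and $\varepsilon\in\C$, the function $(1+\varepsilon e^{\eta\cdot\zeta})F$ belongs to the Fock space. Stationarity of the quotient \eqref{eq-problems} at $\varepsilon=0$ gives
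\[
\int e^{\eta\cdot\zeta}\dd\nu_F=\int e^{\eta\cdot\zeta}\dd\gamma_F=\exp\big(\eta\cdot\zeta_0+\tfrac12\eta\cdot C\eta\big)\qquad(\eta\in\C^d),
\]
where $\zeta_0$ is the mean of the Gaussian measure $\gamma_F$ and $C=\int(\zeta-\zeta_0)(\zeta-\zeta_0)^T\dd\gamma_F$.

The left-hand side is of exponential type because $\Omega$ is bounded, so $C=0$. This means that the covariance of $\gamma_F$ is invariant under $\zeta\mapsto i\zeta$. The same is then true of the quadratic form $|\zeta|^2-\Re(\zeta\cdot M\zeta)$, whence $M=0$. Therefore $|W(f,\varphi)|$ is a translate of $W\varphi$. As $W\varphi$ is radially decreasing and $|\Omega|=|B_R|$, we get $L_p^\times(B_R)\le\|W\varphi\|_{L^p(B_R)}$. This contradicts the first part of the argument and proves (b). \qed

\section{The concentration problem for $Wf$}\label{sec-diag}

The squeezed pairs used above are not available when $f=g$. We replace them with the interference between $\varphi$ and a high Hermite level. The random choice of a homogeneous polynomial with large $L^1$ norm goes back to Ryll and Wojtaszczyk \cite{RW}. We keep the notation $\nu$ and $m$ of Section~\ref{sec-proof}.

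\begin{prop}\label{prop-lower}
If $p\ge1$ and $m>d+1$, then
\[
L_p(B_R)\ge\frac{\sqrt\pi}4\exp\Big(\frac{(m-d)^2}{4m}\Big)\|W\varphi\|_{L^p(B_R)} .
\]
\end{prop}

\begin{proof}
Let $n=\lceil m-d\rceil\ge2$, and let $h$ be a unit vector whose Bargmann transform $P$ is a homogeneous polynomial of degree $n$. For the unit vector $f=(\varphi+h)/\sqrt2$, \eqref{eq-barg} gives
\[
2Yf=1+Yh+P+\overline P .
\]
The first two terms are invariant under the rotations $\zeta\mapsto e^{i\theta}\zeta$, which preserve $\nu$. Taking the $n$th Fourier coefficient in $\theta$ and using Minkowski's inequality, we obtain
\[
\|Yf\|_{L^p(\nu)}\ge\tfrac12\|P\|_{L^p(\nu)}\ge\tfrac12\|P\|_{L^1(\nu)} .
\]
Consider the random polynomial $\sum_{|\alpha|=n}\gamma_\alpha\zeta^\alpha/\sqrt{\alpha!}$, where the $\gamma_\alpha$ are independent standard complex Gaussians. Its expected modulus at $\zeta$ is $\frac{\sqrt\pi}2(s^n/n!)^{1/2}$, and its expected Fock norm is at most $((d)_n/n!)^{1/2}$. Hence we can choose $P$ of unit norm with
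\[
\|P\|_{L^1(\nu)}\ge\frac{\sqrt\pi}2\,\frac{\int s^{n/2}\dd\nu}{\sqrt{(d)_n}}\ge\frac{\sqrt\pi}2\Big(\frac{m^n}{(d)_n}\Big)^{1/2}.
\]
Finally,
\[
\log\frac{m^n}{(d)_n}\ge\sum_{j=0}^{n-1}\frac{m-d-j}m\ge\frac{(m-d)^2}{2m},
\]
and the claim follows from \eqref{eq-ratio}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-diag}]
The functions $\pi(z_0)\varphi$ and $\pi(-z_0)\varphi$ are proportional only for $z_0=0$. The assertions for $R\le R_p$ thus follow from Theorem~\ref{thm-main}(a) and the bound $4\pi kR_p^2>d+1$.

Let $1\le p<2$, and suppose first that $S:=4\pi R^2=d+2\sqrt d$. The density of $s$ under $\nu$ has logarithmic derivative at least $\kappa=(d-1)/S-p/2$ on $(0,S)$, and $\kappa\to1-p/2>0$ as $d\to\infty$. Comparison with an exponential distribution gives $S-1/\kappa\le m\le S$ for large $d$, so $(m-d)^2/(4m)\to1$. Since $e\sqrt\pi/4>1$, Proposition~\ref{prop-lower} shows that $\varphi$ is not an optimizer once $d$ is large. The lower bound of that proposition increases with $m$, hence with $R$, so the same holds for all larger radii. The Wigner distribution of any normalized generalized Gaussian is equimeasurable with $W\varphi$, and therefore does no better on $B_R$.
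\end{proof}

\section{Generalizations and open problems}\label{sec-gen}

\subsection{Large sets}
Far beyond the critical radius, the best strategy for $p<2$ is to spread $|W(f,g)|$ evenly. The next result shows that this can be done asymptotically on a set of any shape.

\begin{prop}
Let $0<p<2$ and let $\Omega\subset\rdd$ be measurable with $0<|\Omega|<\infty$. Then
\[
\lim_{R\to\infty}\frac{L_p^\times(R\Omega)}{|R\Omega|^{1/p-1/2}}=1 .
\]
\end{prop}

\begin{proof}
The quotient is at most $1$ by H\"older's inequality and Moyal's identity. For the lower bound, take finitely many $a_j\in C_c^\infty(\rd)$, points $\eta_j\in\rd$, and a function $\gamma$ with $\widehat\gamma\in C_c^\infty(\rd)$, such that the functions $\widehat\gamma(\cdot-\eta_j)$ have disjoint supports. Set
\[
f_R(t)=R^{-d/2}\sum_ja_j(t/R)e^{2\pi iR\eta_j\cdot t},\qquad g_R(t)=R^{d/2}\gamma(Rt).
\]
By \eqref{eq-refl},
\[
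R^dW(f_R,g_R)(Rz)=2^d\sum_je^{4\pi iR^2(\eta_j-\xi)\cdot x}\int a_j(2x-y/R^2)e^{2\pi i(2\xi-\eta_j)\cdot y}\,\overline{\gamma(y)}\dd y .
\]
At each $z$, at most one of these integrals has a nonzero limit. The modulus of the left-hand side therefore converges pointwise to
\[
A(z)=2^d\sum_j|a_j(2x)|\,|\widehat\gamma(2\xi-\eta_j)| .
\]
Moreover, $\|f_R\|_{L^2}\|g_R\|_{L^2}\to\|A\|_{L^2}$ by the Riemann--Lebesgue lemma. Fatou's lemma gives
\[
\liminf_{R\to\infty}R^{d-2d/p}L_p^\times(R\Omega)\ge\frac{\|A\|_{L^p(\Omega)}}{\|A\|_{L^2}} .
\]
Functions such as $A$ approximate in $L^2$ the indicator of any finite union of cubes of a grid, and hence $\chi_\Omega$. The right-hand side can thus be made arbitrarily close to $|\Omega|^{1/p-1/2}$.
\end{proof}

\subsection{Open problems}
For $p>2$ the restriction $R\le R_p$ comes only from rounding $p$ up to an even integer. A positive answer to the following question would contain Lieb's inequality for $p>2$ as the limit $R\to\infty$.

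\begin{question}
Does \eqref{eq-main} hold for every $p>2$ and every $R$?
\end{question}

For $p<2$, Theorem~\ref{thm-diag} leaves a gap for the problem with $f=g$, and Theorem~\ref{thm-main}(b) does not describe what replaces the Gaussians.

\begin{question}
What is the largest radius for which $\varphi$ attains $L_p(B_R)$? What do near-optimal pairs for $L_p^\times(B_R)$ look like just above $R_p$?
\end{question}

\end{document}
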